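\documentclass[pre,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}

\begin{document}

\title{Lattice Bhatnagar-Gross-Krook models on rectangular lattices:\\
Nine velocities suffice for plane incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Contrary to the accepted view, a single relaxation time and a local equilibrium on the rectangular D2Q9 lattice recover the incompressible Navier-Stokes equations. A linearly stable model of this kind exists if and only if the aspect ratio is at most $\sqrt5$. With longer diagonal links, nine velocities suffice at every aspect ratio. Second-order convergence of the nonlinear schemes to smooth periodic flows is proved. In three dimensions no equilibrium works on a non-cubic D3Q27 lattice, and the least possible anisotropy is found exactly.
\end{abstract}

\maketitle

In a Comment \cite{CK} on the rectangular lattice Bhatnagar-Gross-Krook (LBGK) model of Ref.~\cite{Zhou}, Chikatamarla and Karlin showed that its viscous stress is anisotropic. They also argued that no other equilibrium can help, because the lattice fixes the diagonal third-order moments. This agrees with Ref.~\cite{Bouzidi} and has remained the accepted view \cite{Chai,DeRosis}. Non-square lattices go back to Koelman \cite{Koelman}, but the remedies known to us for the simple rectangular lattice all enlarge the scheme. They use several relaxation times \cite{Bouzidi,Zong,Zecevic,Chai}, more velocities \cite{Hegele,Shi}, or corrections involving velocity gradients \cite{Peng,Saadat,Yahia}.

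However, incompressible flow does not require an isotropic third-order moment, since any multiple of the unit tensor in the stress only shifts the pressure. This freedom is familiar for anisotropic fluids (see, e.g., Ref.~\cite{Cook}). We show that it changes the answer for the plain LBGK scheme. With $a=e_x/e_y\ge1$ the aspect ratio, the results are as follows.
\begin{enumerate}
\item[(i)] \emph{On the D2Q9 lattice, an equilibrium that recovers the incompressible Navier-Stokes equations and is linearly stable at rest exists if and only if $a\le\sqrt5$.}
\item[(ii)] \emph{For every $a$ there is such a model with at most nine velocities and non-negative weights. Its links span the fewest rows possible for non-negative weights, however many velocities are allowed.}
\item[(iii)] \emph{These nonlinear models converge to smooth periodic flows, with second order in the velocity.}
\item[(iv)] \emph{On the D3Q27 lattice with $e_x\ge e_y\ge e_z$, the ratio of the largest to the smallest shear viscosity is at least $(e_x^2+e_y^2)/(e_y^2+e_z^2)$ for every equilibrium with positive viscosities, and this bound is attained.}
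\end{enumerate}

Indeed, let us consider a grid with spacings $he_x$, $he_y$ and time step $h^2$, a finite set of velocities $\bm c_\alpha\in e_x\mathbb Z\times e_y\mathbb Z$, and the LBGK equation
\begin{equation}\label{eq:lbgk}
f_\alpha(\bm x+h\bm c_\alpha,t+h^2)=f_\alpha(\bm x,t)-\omega\left[f_\alpha(\bm x,t)-f^{\rm eq}_\alpha(\rho,\bm j)\right].
\end{equation}
Here $\rho=\sum_\alpha f_\alpha$, $\bm j=\sum_\alpha\bm c_\alpha f_\alpha$, and $\tau=1/\omega>1/2$ is fixed. By an equilibrium we mean any smooth function of $(\rho,\bm j)$ near $(1,\bm 0)$ which has density $\rho$, momentum $\bm j$, and the Euler momentum flux
\begin{equation}\label{eq:euler}
\sum_\alpha\bm c_\alpha\bm c_\alpha f^{\rm eq}_\alpha=\theta\rho\bm I+\bm j\bm j,\qquad\theta>0,
\end{equation}
up to terms of third order in $(\rho-1,\bm j)$. Neither symmetry nor positivity is assumed.

We obtain the hydrodynamic limit in diffusive scaling \cite{JKL} by expressing the populations through the equilibrium \cite{Holdych}. With $Z=h\,\bm c_\alpha\cdot\nabla+h^2\partial_t$, Eq.~(\ref{eq:lbgk}) reads $[1+\tau(\exp Z-1)]f=f^{\rm eq}$. The cubic Taylor polynomial of $[1+\tau(\exp z-1)]^{-1}$ is
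\begin{equation}
\Psi(z)=1-\tau(z-\sigma z^2+\beta z^3),\qquad\sigma=\tau-\tfrac12,\quad\beta=\tau^2-\tau+\tfrac16 .
\end{equation}
For smooth fields $r$, $\bm u$, $\bm v$ we set
\begin{equation}\label{eq:FG}
G=f^{\rm eq}(1+h^2r,\,h\bm u+h^3\bm v)=g^{(0)}+hg^{(1)}+h^2g^{(2)}+\dots,\qquad F=\Psi(Z)G,
\end{equation}
where $g^{(0)}$ is constant and $g^{(1)}$ is linear in $\bm u$. The function $F$ solves Eq.~(\ref{eq:lbgk}) approximately if it has the same density and momentum as $G$. By Eq.~(\ref{eq:euler}), the two defects are
\begin{align}
M_0&\equiv\sum_\alpha(F_\alpha-G_\alpha)=-\tau h^2\,\nabla\cdot\bm u+O(h^3),\label{eq:M0}\\
\bm M_1&\equiv\sum_\alpha\bm c_\alpha(F_\alpha-G_\alpha)=-\tau h^3\left[\partial_t\bm u+\nabla\cdot(\bm u\bm u+\theta r\bm I-\bm\Pi)\right]+O(h^4),\label{eq:M1}
\end{align}
where
\begin{equation}
\Pi_{ij}=\sigma\,\partial_kQ_{ijk}(\bm u),\qquad Q_{ijk}(\bm u)=\sum_\alpha c_{\alpha i}c_{\alpha j}c_{\alpha k}\,g^{(1)}_\alpha .
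\end{equation}
The hydrodynamic equations state that the leading terms of (\ref{eq:M0}) and (\ref{eq:M1}) vanish. As usual, we say that a model recovers the Navier-Stokes equations if they coincide with these equations, for some definition of the pressure.

Take a shear wave $\bm u=\bm m\sin(k\,\bm n\cdot\bm x)$, with orthogonal unit vectors $\bm n$ and $\bm m$. The stress $\bm\Pi$ dissipates its energy as would the viscosity $\sigma\mu$, where
\begin{equation}\label{eq:mu}
\mu(\bm n,\bm m)=n_in_jm_k\,Q_{ijk}(\bm m).
\end{equation}
Hence the Navier-Stokes equations require a constant $\mu$. On the D2Q9 lattice $c_{\alpha i}\in\{-e_i,0,e_i\}$, so that $c_{\alpha i}^3=e_i^2c_{\alpha i}$. This is the constraint used in Ref.~\cite{CK}. It leaves four free constants,
\begin{equation}
Q_{xxx}=e_x^2u_x,\quad Q_{yyy}=e_y^2u_y,\quad Q_{xyy}=Au_x+A'u_y,\quad Q_{xxy}=Bu_y+B'u_x .
\end{equation}
For $\bm n=(C,S)=(\cos\varphi,\sin\varphi)$ and $\bm m=(-S,C)$, Eq.~(\ref{eq:mu}) gives
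\begin{equation}\label{eq:muphi}
\mu(\varphi)=BC^4+AS^4+(e_x^2+e_y^2-2A-2B)C^2S^2+(2A'-B')C^3S+(2B'-A')CS^3 .
\end{equation}
The model of Ref.~\cite{Zhou} has $A=e_y^2/3$ and $B=e_x^2/3$ \cite{CK}, so $\mu(0)/\mu(\pi/2)=a^2$, and it does fail for $a\ne1$. But comparison of (\ref{eq:muphi}) with $\kappa(C^2+S^2)^2$ shows that $\mu$ is constant for exactly one choice,
\begin{equation}\label{eq:choice}
A'=B'=0,\qquad A=B=\kappa=\frac{e_x^2+e_y^2}{6}.
\end{equation}
With this choice and $\delta=(e_x^2-e_y^2)/2$, the third-order moment is
\begin{equation}\label{eq:Q}
Q_{xxx}=(3\kappa+\delta)u_x,\quad Q_{yyy}=(3\kappa-\delta)u_y,\quad Q_{xyy}=\kappa u_x,\quad Q_{xxy}=\kappa u_y ,
\end{equation}
and the stress becomes
\begin{equation}\label{eq:stress}
\bm\Pi=\sigma\kappa\left[\nabla\bm u+\nabla\bm u^T+(\nabla\cdot\bm u)\bm I\right]
+\sigma\delta\left[\begin{array}{cc}\partial_xu_x&0\\0&-\partial_yu_y\end{array}\right].
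\end{equation}
If $\nabla\cdot\bm u=0$, the last matrix equals $(\partial_xu_x)\bm I$. The total stress is then exactly Newtonian,
\begin{equation}\label{eq:newton}
-\theta r\bm I+\bm\Pi=-p\bm I+\nu(\nabla\bm u+\nabla\bm u^T),\qquad\nu=\sigma\kappa,\qquad p=\theta r-\sigma\delta\,\partial_xu_x .
\end{equation}
Thus, the incompressible Navier-Stokes equations \emph{are} recovered, although $Q_{ijk}$ is anisotropic.

No new form of equilibrium is needed for this. Take the known product form \cite{KarlinAsinari,Saadat} (see also Refs.~\cite{Lu,Chai}), with $\bm U=\bm j/\rho$,
\begin{equation}\label{eq:product}
f^{\rm eq}_\alpha=\rho\,\psi_x(c_{\alpha x})\,\psi_y(c_{\alpha y}),\qquad
\psi_i(0)=1-\frac{\theta+U_i^2}{e_i^2},\qquad
\psi_i(\pm e_i)=\frac{\theta+U_i^2\pm e_iU_i}{2e_i^2}.
\end{equation}
It has $A=B=\theta$ and $A'=B'=0$. At the temperature $\theta=(e_x^2+e_y^2)/6$ it therefore works with one relaxation time and without corrections. Its weights, the values at $(\rho,\bm j)=(1,\bm0)$, are positive if and only if $\theta<e_y^2$, that is, $a<\sqrt5$.

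The three-dimensional case is different. For any equilibrium, Eq.~(\ref{eq:muphi}) implies the sum rule
\begin{equation}\label{eq:sum}
\tfrac16\left[\mu(0)+\mu(\tfrac\pi2)+2\mu(\tfrac\pi4)+2\mu(\tfrac{3\pi}4)\right]=\tfrac16(e_x^2+e_y^2).
\end{equation}
On the D3Q27 lattice and its subsets this holds in each coordinate plane, because only in-plane components of $Q_{ijk}$ enter (\ref{eq:mu}) when $\bm n$ and $\bm m$ lie in that plane. The left side is an average, so for $e_x\ge e_y\ge e_z$
\begin{equation}\label{eq:3d}
\max\mu\ge\frac{e_x^2+e_y^2}{6},\qquad\min\mu\le\frac{e_y^2+e_z^2}{6}.
\end{equation}
Both bounds can be attained at once. The 27 moments with exponents $0,1,2$ in each component can be prescribed freely. We may therefore take $Q_{xyz}=0$ and $Q_{ijj}=\kappa_{ij}u_i$ for $i\ne j$ (no summation), where $\kappa_{ij}=(e_i^2+e_j^2)/6$. Using $e_i^2=3\kappa_{ii}$ and $\bm n\cdot\bm m=0$, we find
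\begin{equation}
\mu=\sum_{i,j}\kappa_{ij}\left(m_i^2n_j^2+2m_in_im_jn_j\right)=\frac16\sum_ie_i^2(m_i^2+n_i^2)=\frac16\sum_ie_i^2(1-l_i^2),
\end{equation}
with the unit vector $\bm l=\bm n\times\bm m$. This ranges exactly between the two values in (\ref{eq:3d}), which proves (iv). In particular, no equilibrium recovers the Navier-Stokes equations unless the lattice is cubic. In three dimensions the conclusion of Ref.~\cite{CK} thus holds even for incompressible flow.

Returning to the D2Q9 lattice, we show that the value $\sqrt5$ cannot be exceeded by any equilibrium. Linearize Eq.~(\ref{eq:lbgk}) at rest, and consider perturbations $f'$ which are independent of $x$ and alternate in sign from row to row. Streaming then changes the sign of the populations with $c_{\alpha y}\ne0$ and leaves the others unchanged. By Eq.~(\ref{eq:euler}), the subspace $\sum_\alpha f'_\alpha=\sum_\alpha c_{\alpha y}^2f'_\alpha=0$ is invariant under both collision and streaming. On this subspace consider the independent moments
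\[
j_x=\sum_\alpha c_{\alpha x}f'_\alpha,\qquad q=e_y^{-2}\sum_\alpha c_{\alpha x}c_{\alpha y}^2f'_\alpha .
\]
If the Navier-Stokes equations are recovered, Eq.~(\ref{eq:choice}) forces $q^{\rm eq}=sj_x$ with $s=(1+a^2)/6$. Collision gives $q^*=(1-\omega)q+\omega sj_x$, and streaming maps $(j_x,q^*)$ to $(j_x-2q^*,-q^*)$. The pair $(j_x,q)$ therefore evolves by a closed $2\times2$ matrix, whose eigenvalues are eigenvalues of the full update. Its characteristic polynomial is
\begin{equation}
P(\lambda)=\lambda^2-\omega(1-2s)\lambda+\omega-1,\qquad P(-1)=2\omega(1-s).
\end{equation}
For $a>\sqrt5$ we have $s>1$, so there is a root $\lambda<-1$, independent of $h$. The rest state is unstable for every $\tau$, which is the ``only if'' part of (i).

Larger aspect ratios need longer links. We now use units with $e_y=1$, $e_x=a$, and say that a model has non-negative weights if
\begin{equation}\label{eq:weights}
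f^{\rm eq}_\alpha=w_\alpha\left(\rho+\bm c_\alpha\cdot\bm j/\theta\right)+N_\alpha(\rho,\bm j),\qquad w_\alpha\ge0,
\end{equation}
where $N$ and its first derivatives vanish at $(1,\bm0)$. Equation (\ref{eq:product}) has this form for $\theta\le1$. Write $\langle\cdot\rangle$ for the average with the weights $w_\alpha$. Then $\langle\bm c\bm c\rangle=\theta\bm I$ and $\mu=\langle(\bm c\cdot\bm n)^2(\bm c\cdot\bm m)^2\rangle/\theta$. For an integer $R\ge1$, let $a_R^2$ be the larger root of $\chi(X)=X^2-(6R^2-1)X+R^4-R^2$,
\begin{equation}\label{eq:aR}
a_R^2=\tfrac12\left(6R^2-1+\sqrt{32R^4-8R^2+1}\right).
\end{equation}
Thus $a_1=\sqrt5$, $a_2\approx4.74$, $a_3\approx7.18$, and $a_R/R\to1+\sqrt2$. Since $\chi(R^2)<0$ and $\chi(5R^2)\le0$, we have $a_R\ge\sqrt5R>R+1$, and $\chi(a^2)\le0$ for $R\le a\le a_R$.

\emph{If a model with non-negative weights and $|c_{\alpha y}|\le R$ recovers the Navier-Stokes equations, then $a\le a_R$.} To see this, put $X=c_x^2$ and $Y=c_y^2$. The condition $\mu(0)=\mu(\pi/4)$ reads $\langle X^2+Y^2-6XY\rangle=0$. Together with $\langle X\rangle=\langle Y\rangle$, it gives
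\begin{equation}
\langle\Phi\rangle=0,\qquad\Phi=X^2+X+Y^2-Y-6XY .
\end{equation}
Suppose that $a>a_R$. If $X=0$, then $\Phi=Y(Y-1)\ge0$, because $Y$ is an integer. Otherwise $X\ge a^2>5R^2$. Then $\Phi$ decreases with $Y$ on $[0,R^2]$, so that $\Phi\ge\chi(X)>0$. Since $\langle X\rangle=\theta>0$, the second case has positive weight, and we obtain the contradiction $\langle\Phi\rangle>0$. For comparison, a fully isotropic fourth-order moment requires $a^2\theta\le\langle X^2\rangle=\langle Y^2\rangle\le R^2\theta$, and so allows only $a\le R$.

Nine velocities attain this bound. For $R\le a\le a_R$ and $0<\theta\le1/2$, let
\begin{equation}\label{eq:kappaR}
\kappa=\frac{a^2(a^2+1)}{6a^2+1-R^2},\qquad\delta=a^2-3\kappa ,
\end{equation}
and define the equilibrium (\ref{eq:weights}) by
\begin{equation}\label{eq:nine}
\begin{array}{c|c|c}
\bm c_\alpha&w_\alpha&\rho N_\alpha\\ \hline
(\pm a,\pm R)&\kappa\theta/(4a^2R^2)&j_x^2/(4a^2)+c_{\alpha x}c_{\alpha y}j_xj_y/(4a^2R^2)\\
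(\pm a,0)&\theta(1-\kappa/R^2)/(2a^2)&0\\
(0,\pm1)&\theta(1-\kappa/a^2)/2&j_y^2/2-R^2j_x^2/(2a^2)\\
(0,0)&1-\theta/a^2-\theta(1-\kappa/a^2)&(R^2-1)j_x^2/a^2-j_y^2
\end{array}
\end{equation}
Direct summation gives density $\rho$, momentum $\bm j$ and momentum flux $\theta\rho\bm I+\bm j\bm j/\rho$. It also gives $\langle XY\rangle=\kappa\theta$, $\langle X^2\rangle=a^2\theta$, and $\langle Y^2\rangle=\theta[1+\kappa(R^2-1)/a^2]$, which equals $(6\kappa-a^2)\theta$ by (\ref{eq:kappaR}). Hence (\ref{eq:Q})--(\ref{eq:newton}) hold with these values of $\kappa$ and $\delta$. For $R=1$ they are the values found before.

The inequality $\kappa\le R^2$ is equivalent to $\chi(a^2)\le0$, and $\kappa<a^2$ is equivalent to $R^2<5a^2$. All weights are therefore positive, except that those of $(\pm a,0)$ vanish at $a=a_R$. In that case we discard these two velocities, on which $f^{\rm eq}$ vanishes identically. Because $a_R>R+1$, the smallest $R$ with $a\le a_R$ also satisfies $R\le a$, so every aspect ratio is covered. Statements (i) and (ii) now follow from the linear stability of (\ref{eq:nine}), which we establish together with convergence.

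The precise form of (iii) is this. Take the equilibrium (\ref{eq:nine}), or (\ref{eq:product}) with $\theta=\kappa$ and $a<\sqrt5$. Let $(\bm u,p)$ be a smooth periodic solution of the incompressible Navier-Stokes equations on $[0,T]$, with $\nu=\sigma\kappa$ and zero mean pressure. Let the periods be multiples of the grid spacings. Put $r=(p+\sigma\delta\,\partial_xu_x)/\theta$, and start Eq.~(\ref{eq:lbgk}) at $t=0$ from
\begin{equation}\label{eq:init}
f_\alpha=f^{\rm eq}_\alpha(1+h^2r,h\bm u)-\tau h^2w_\alpha(\bm c_\alpha\cdot\nabla)(\bm c_\alpha\cdot\bm u)/\theta .
\end{equation}
Evaluate the total stress by the usual local formula,
\begin{equation}
\bm\Sigma=-h^{-2}\Big[\theta(\rho-1)\bm I+\frac\sigma\tau\sum_\alpha\bm c_\alpha\bm c_\alpha(f_\alpha-f^{\rm eq}_\alpha)\Big].
\end{equation}
\emph{Then, for all sufficiently small $h$ and all time levels $t\le T$,}
\begin{equation}\label{eq:conv}
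\|\bm j/h-\bm u\|\le Kh^2,\qquad\|\bm\Sigma+p\bm I-\nu(\nabla\bm u+\nabla\bm u^T)\|\le Kh .
\end{equation}
Here $\|\cdot\|^2=h^2\sum_{\bm x}|\cdot|^2$, and $K$, like $K_1,K_2,K_3$ below, is independent of $h$. The proof follows the strategy of Junk and Yang \cite{JunkYang}, with the weighted norm of Ref.~\cite{JunkYong}.

We first show that $F$ in (\ref{eq:FG}) solves the scheme up to $O(h^5)$. Both equilibria are unchanged under $(\bm c_\alpha,\bm j)\to(-\bm c_\alpha,-\bm j)$. Hence $Z$ and $G$ are unchanged under $(\bm c_\alpha,h)\to(-\bm c_\alpha,-h)$, so that $M_0$ is even in $h$ and $\bm M_1$ is odd. The leading terms of (\ref{eq:M0}) and (\ref{eq:M1}) vanish by (\ref{eq:newton}). It follows that $\bm M_1=O(h^5)$ and
\begin{align}
M_0&=-\tau h^4\left(\nabla\cdot\bm v+\partial_tr+\nabla\cdot\bm b\right)+O(h^6),\\
\bm b&=\sum_\alpha\bm c_\alpha\left[\beta(\bm c_\alpha\cdot\nabla)^2g^{(1)}_\alpha-\sigma(\bm c_\alpha\cdot\nabla)g^{(2)}_\alpha-2\sigma\partial_tg^{(1)}_\alpha\right].
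\end{align}
The field $\bm b$ does not depend on $\bm v$, and $r$ has zero mean at all times. So the equation $\Delta\phi=-\partial_tr-\nabla\cdot\bm b$ has a smooth periodic solution, and the choice $\bm v=\nabla\phi$ gives $M_0=O(h^6)$. Writing $f^{\rm eq}[F]$ for the equilibrium at the density and momentum of $F$, we conclude that $f^{\rm eq}[F]=G+O(h^5)$.

Next, $G-g^{(0)}=O(h)$ implies $Z^kG=O(h^5)$ for $k\ge4$. Taylor's theorem along a link and the definition of $\Psi$ then give $[1+\tau(\exp Z-1)]F=G+O(h^5)$, where $\exp Z$ is the exact shift. Therefore $F$ satisfies Eq.~(\ref{eq:lbgk}) with an additional term $\eta=O(h^5)$ on the right, uniformly in $\bm x$ and $t$. Moreover, $F$ differs from (\ref{eq:init}) at $t=0$ by $O(h^3)$.

Now let $\xi=f-F$, and use the norm $|\xi|^2=\sum_\alpha\xi_\alpha^2/w_\alpha$ at each node. Streaming preserves $\|\xi\|$. Let $E$ be the linear part of (\ref{eq:weights}). It is the orthogonal projection onto the span of $w_\alpha$, $w_\alpha c_{\alpha x}$, $w_\alpha c_{\alpha y}$. The remainder $N$ has no mass or momentum, so it is orthogonal to this span. The error after collision is
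\begin{equation}\label{eq:error}
E\xi+\Big\{(1-\omega)(\xi-E\xi)+\omega\left(N[F+\xi]-N[F]\right)\Big\}-\eta ,
\end{equation}
and its first two terms are orthogonal. Put $\gamma=|1-\omega|<1$. Dropping $N$ and $\eta$, we see that the scheme linearized at rest never increases the norm, for any $\tau>1/2$. This completes (i) and (ii).

For the nonlinear scheme, assume that $\max_{\bm x}|\xi|\le h$. The first derivatives of $N$ are then $O(h)$ between $F$ and $F+\xi$, so that $\omega|N[F+\xi]-N[F]|\le K_1h|\xi|$. By the inequality $(\gamma y+z)^2\le y^2+z^2/(1-\gamma^2)$, the squared norm of the braces in (\ref{eq:error}) is at most $|\xi-E\xi|^2+K_1^2h^2|\xi|^2/(1-\gamma^2)$. Hence
\begin{equation}
\|\xi(t+h^2)\|\le\left(1+\frac{K_1^2h^2}{1-\gamma^2}\right)^{1/2}\|\xi(t)\|+K_2h^5 .
\end{equation}
There are at most $T/h^2$ steps, and $\|\xi(0)\|=O(h^3)$. Thus $\|\xi(t)\|\le K_3h^3$ as long as the assumption has held at all earlier steps. This in turn gives $\max_{\bm x}|\xi|\le\|\xi\|/h\le K_3h^2$, which is at most $h$ for $h\le1/K_3$. By induction, the bound holds up to time $T$.

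The momentum of $F$ is $h\bm u+O(h^3)$, which yields the first estimate in (\ref{eq:conv}). In the norm $\|\cdot\|$ we also have $\rho=1+h^2r+O(h^3)$ and $f-f^{\rm eq}=-\tau h^2(\bm c_\alpha\cdot\nabla)g^{(1)}+O(h^3)$. Hence $\bm\Sigma=-\theta r\bm I+\bm\Pi+O(h)$, and the second estimate follows from (\ref{eq:newton}).

As an example, consider the Taylor-Green vortex on a grid of aspect ratio $2$, the test on which the model of Ref.~\cite{Zhou} broke down in Ref.~\cite{CK}. With $e_x=2$ and $e_y=1$, we use (\ref{eq:product}) at $\theta=5/6$. Then $\nu=\frac56(\tau-\frac12)$ and $\sigma\delta=\frac95\nu$. By (\ref{eq:conv}), the computed velocity converges on any finite time interval to the undistorted vortex $\bm u=V(-\cos kx\sin ky,\,\sin kx\cos ky)$, with $V=V_0\exp(-2\nu k^2t)$. At leading order the shape of the grid shows only in the density,
\begin{equation}
\theta r=-\tfrac14V^2(\cos2kx+\cos2ky)+\tfrac95\,\nu kV\sin kx\sin ky .
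\end{equation}
The first term is the true pressure. The second is cancelled in the total stress, so the pressure should be read from $-\frac12\mathrm{tr}\,\bm\Sigma$ and not from the density alone.

Finally, the scope of these results should be stated. The last term of (\ref{eq:stress}) is isotropic only if $\nabla\cdot\bm u=0$, so the objection of Ref.~\cite{CK} stands for sound waves and compressible flow. Convergence is proved for periodic domains and fixed $\tau$; walls and under-resolved flows are not treated, and no simulations were performed. The bound $a\le a_1$ holds for all stable equilibria, whereas the bound $a\le a_R$ for $R\ge2$ is proved only for non-negative weights.

In summary, plane incompressible flow can be computed on every rectangular lattice with nine velocities, one relaxation time and a local equilibrium. Nearest-neighbor links suffice exactly up to the aspect ratio $\sqrt5$. In three dimensions they suffice only on the cubic lattice.

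\end{document}
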